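\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RN}{\R^{\N}}
\newcommand{\E}{\mathbin{\mathsf E}}
\newcommand{\F}{\mathbin{\mathsf F}}
\newcommand{\U}{\mathsf U}
\newcommand{\Eo}{\mathbin{\mathsf E_0}}
\newcommand{\Ei}{\mathbin{\mathsf E_1}}
\newcommand{\Ein}{\mathbin{\mathsf E_1^{\N}}}
\newcommand{\Et}{\mathbin{\mathsf E_3}}
\newcommand{\Eit}{\mathsf E_{13}}
\newcommand{\EX}{\mathbin{\mathsf E_X}}
\newcommand{\Td}{\mathbin{\mathsf T_2}}
\newcommand{\reb}{\le_{\mathrm B}}
\newcommand{\nreb}{\not\le_{\mathrm B}}
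\newcommand{\rs}[1]{{\restriction}_{#1}}
\newcommand{\Sg}{\varSigma^1_1}
\newcommand{\Pg}{\varPi^1_1}
\newcommand{\Dg}{\varDelta^1_1}
\newcommand{\bS}[1]{\mathbf\Sigma^0_{#1}}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\either}{\textup{\textbf{either}}}
\newcommand{\orr}{\textup{\textbf{or}}}
\newcommand{\done}[1]{\par\hfill$\Box$~(\textsl{#1})\par}

\begin{document}

\title{The dichotomy below $\mathsf E_1\times\mathsf E_3$:\\
an extension, and the absence of an optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kanovei proved that if $\E\reb{\Ei}\times{\Et}$ then either $\Ei\reb\E$ or $\E$ is Borel reducible to $\Td$, the equality of countable sets of reals. He asked whether $\Td$ can be replaced by $\Et$. We extend his dichotomy to all $\E\reb{\Ein}\times{\Td}$, and prove a version with an arbitrary second factor. We answer the question in the negative: the relations below ${\Ei}\times{\Et}$ to which $\Ei$ is not reducible include a copy of $\mathscr P(\N)/\Fin$ above $\Et$. We also show that they have no least upper bound.
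\end{abstract}

Throughout, $\R=2^\N$. We identify $\R$ with $\mathscr P(\N)$ and regard it as a group under addition mod $2$. The relations $\Eo$ on $\R$ and $\Ei,\Et,\Td$ on $\RN$ are given by
\[
\begin{array}{rcl}
a\Eo b&\text{iff}&a(n)=b(n)\text{ for all but finitely many }n;\\[.5ex]
x\Ei y&\text{iff}&x(k)=y(k)\text{ for all but finitely many }k;\\[.5ex]
x\Et y&\text{iff}&x(k)\Eo y(k)\text{ for all }k;\\[.5ex]
x\Td y&\text{iff}&\{x(k):k\in\N\}=\{y(k):k\in\N\}.
\end{array}
\]
All equivalence relations live on Polish spaces. A \emph{homomorphism} from $\E$ to $\F$ is a map $\vartheta$ with $p\E q\Rightarrow\vartheta(p)\F\vartheta(q)$. It is a \emph{reduction} if the converse implication holds too, and $\E\reb\F$ says that a Borel reduction exists. Put $\Eit={\Ei}\times{\Et}$, and let $\Ein$ be the countable power of $\Ei$. Since $\Eo\reb\Ei$, we have $\Eit\reb\Ein$.

The cones below $\Ei$ and below $\Et$ were determined by Kechris and Louveau \cite{KL} and by Hjorth and Kechris \cite{HK}: whatever is strictly below one of these relations is reducible to $\Eo$. For their product, Kanovei \cite{Kan} proved that
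\begin{equation}\label{kan}
\text{if }\ \E\reb\Eit\ \text{ then either }\ \E\reb\Td\ \text{ or }\ \Ei\reb\E.
\end{equation}
He posed the problem of replacing $\Td$ by $\Et$ in \eqref{kan}. He also proposed, as the eventual goal, that the cone below $\Eit$ should consist of just the two smaller cones, the disjoint sum of $\Ei$ and $\Et$, and $\Eit$. Later de Rancourt and Miller \cite{dRM} extended the Kechris--Louveau dichotomy to countable unions of smooth relations and of certain potentially $F_\sigma$ relations.

Our first theorem shows that \eqref{kan} does not depend on any property of the second factor, and that the first factor may be raised to a countable power.

\begin{theorem}\label{main}
Let $\E$ be an analytic equivalence relation and $\F$ an arbitrary equivalence relation, and suppose that $\E\reb{\Ein}\times{\F}$. Then \either\ $\E\reb{\Td}\times{\F}$ \orr\ $\Ei\reb\E$.
\end{theorem}

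We have $\Et\reb\Td$ and $\mathsf T_2^\N\reb\Td$. Also $\Td$ is reducible to an orbit equivalence relation of a Polish group action, while $\Ei$ is reducible to no such relation \cite{KL}. This gives the following corollary. Part (i) contains \eqref{kan}, and the bound $\Td$ in it is attained.

\begin{corollary}\label{cor}
\textup{(i)} If $\E\reb{\Ein}\times{\Td}$ then exactly one of $\E\reb\Td$ and $\Ei\reb\E$ holds.

\textup{(ii)} If $\E\reb{\Ein}\times{\F}$, where $\F$ is an orbit equivalence relation, then $\E$ is Borel reducible to an orbit equivalence relation iff $\Ei\nreb\E$.\qed
\end{corollary}

We turn to the best possible bound in \eqref{kan} itself. Let
\[
\cK=\{\E:\ \E\reb\Eit\text{ and }\Ei\nreb\E\}
   =\{\E:\ \E\reb\Eit\text{ and }\E\reb\Td\}.
\]
Kanovei's problem asks whether $\Et$ is the greatest element of $\cK$. It is not, and the proposed description of the cone misses continuum many degrees.

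\begin{theorem}\label{many}
To every set $S$ of primes one can assign $\mathsf E_S\in\cK$ so that $\mathsf E_\varnothing={\Et}$ and
\[
\mathsf E_S\reb\mathsf E_{S'}\quad\text{iff}\quad S\smallsetminus S'\text{ is finite}.
\]
In particular, if $S$ is infinite then neither $\mathsf E_S\reb\Et$ nor $\Ei\reb\mathsf E_S$.
\end{theorem}

One might still hope that some larger member of $\cK$ takes the place intended for $\Et$. This fails too, even if the search is widened to the cone below $\Ein$.

\begin{theorem}\label{nobound}
Suppose that $\U\reb\Ein$ and $\Ei\nreb\U$. Then there is $\E\in\cK$ with $\E\nreb\U$.
\end{theorem}

\begin{corollary}
The class $\cK$ has no maximal element, no countable cofinal subset, and no least upper bound. The relations $\Eit$ and $\Td$ have no greatest lower bound under $\reb$.
\end{corollary}

\begin{proof}
If $\U\in\cK$ and $\E$ is given by Theorem~\ref{nobound}, then $\U\times{\E}$ belongs to $\cK$ and is strictly above $\U$. A product of countably many members of $\cK$ is below both $\Ein$ and $\Td$, so by the theorem it does not bound $\cK$. A least upper bound of $\cK$, or a greatest lower bound of $\Eit$ and $\Td$, would be a greatest element of $\cK$.
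\end{proof}

Thus a relation not above $\Ei$ can replace $\Td$ in \eqref{kan} only if it lies outside the cone below $\Ein$.

Given $\E$, call a map \emph{thin} if it takes only countably many values on each $\E$-class. Theorem~\ref{main} is derived in Section~\ref{prelim} from the next statement, which is also used for Theorem~\ref{nobound}.

\begin{theorem}\label{tech}
Let $h$ be a Borel homomorphism from an analytic equivalence relation $\E$ to $\Ei$. Then \either\ there is a thin Borel map $h'$ such that $h'(p)\Ei h(p)$ for all $p$, \orr\ $\Ei\reb\E$.
\end{theorem}

Theorem~\ref{tech} should be seen as a variant of the technical dichotomies of Clemens, Lecomte and Miller \cite[\S4]{CLM} and of de Rancourt and Miller \cite[\S6]{dRM}. In particular, our division into cases is an effective form of the one in \cite[Theorem~6.2]{dRM}. Sections \ref{cases}--\ref{build} give a direct proof by the splitting method of \cite{KL}. The idea of reaching $\Td$ through countable projections of classes is Kanovei's.

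Theorems \ref{many} and \ref{nobound} rest on one construction, the restricted product, treated in Sections \ref{rp} and \ref{slice}. Its factors are chosen in Section~\ref{cyc} for Theorem~\ref{many}, and in Sections \ref{pol} and \ref{rank} for Theorem~\ref{nobound}. In both cases we conjugate by a permutation of coordinates to obtain extra invariance of a homomorphism. Related uses of wreath products occur in \cite{AP,CC}. Cyclic extensions of $\Eo$ of prime index appear, for another purpose, in \cite{dRM2}.

\subsection{Preliminaries: thin maps and category}\label{prelim}

For a sequence $x$, we write $x\rs{\ge n}$ for its restriction to the indices $\ge n$, and we put $A\rs{\ge n}=\{x\rs{\ge n}:x\in A\}$. The symbols $\rs{>n}$ and $\rs{\le n}$ are used likewise. ``For generic $p$'' and ``generically'' mean ``on a comeager set''. We use the Kuratowski--Ulam theorem and the following facts; see \cite{Kec} for the first four and \cite{DJK} for the last.

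\begin{itemize}
\item[(F1)] An analytic set with countable sections is covered by the graphs of countably many Borel functions. A Borel set with non-empty countable sections is a countable union of such graphs.

\item[(F2)] Two disjoint analytic sets, invariant under an analytic equivalence relation, are separated by an invariant Borel set.

\item[(F3)] If $B\subseteq X\times Y$ is $\bS\alpha$ then so is $\{x:B_x\text{ is non-meager}\}$.

\item[(F4)] Let $\Lambda$ be a countable dense subgroup of an abelian Polish group $L$. Every $\Lambda$-invariant Borel subset of $L$ is meager or comeager. Hence, by Kuratowski--Ulam, if a Borel map $\theta$ on $L\times Y$ generically satisfies $\theta(x+\lambda,y)=\theta(x,y)$ for all $\lambda\in\Lambda$, then it is generically equal to a Borel function of $y$ alone.

\item[(F5)] The orbit relation of a Borel action of a countable locally finite group is hyperfinite, and so is Borel reducible to $\Eo$.
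\end{itemize}

\begin{lemma}\label{thin}
Let $h$ be a thin Borel homomorphism from an analytic equivalence relation $\E$ to $\Ei$. There is a Borel homomorphism $c$ from $\E$ to $\Td$ such that $c(p)\Td c(q)$ implies $h(p)\Ei h(q)$.
\end{lemma}

\begin{proof}
The set $A=\{\langle p,h(q)\rangle:p\E q\}$ is analytic and has countable sections. By (F1) it is contained in a Borel set $B$ with countable sections. We may assume that $x\Ei h(p)$ whenever $\langle p,x\rangle\in B$. The set $A$ is invariant under the product of $\E$ and equality. Separating $A$ from the saturation of the complement of $B$ by (F2), we get an invariant Borel set $Q$ with $A\subseteq Q\subseteq B$. By (F1) there is a Borel map $c$ such that $c(p)$ enumerates the section $Q_p$. It is as required once $\RN$ is identified with $\R$.
\end{proof}

Now let $p\mapsto\langle(h_l(p))_{l\in\N},g(p)\rangle$ be a Borel reduction of $\E$ to ${\Ein}\times{\F}$, and suppose that $\Ei\nreb\E$. By Theorem~\ref{tech} we may assume that every $h_l$ is thin. Let $c_l$ be given by Lemma~\ref{thin} for $h_l$. Then $p\mapsto\langle(c_l(p))_l,g(p)\rangle$ reduces $\E$ to $\mathsf T_2^\N\times{\F}$, which is reducible to ${\Td}\times{\F}$.
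\done{Theorem~\ref{main} modulo Theorem~\ref{tech}}

\subsection{The two cases, and Case 1}\label{cases}

We begin \textbf{the proof of Theorem~\ref{tech}}. For the effective theory see \cite{HKL,KanB}. We may assume that the domain of $\E$ is the Baire space $\cN$ and, relativizing to a parameter, that $\E$ is $\Sg$ and $h$ is $\Dg$.

Say that $A\subseteq\cN$ is \emph{$m$-small} if $h(p)\rs{\ge m}\in\Dg(q)$ for all $\E$-equivalent $p,q\in A$. This property is $\Pg$ on $\Sg$ sets. By reflection, every $m$-small $\Sg$ set is contained in an $m$-small $\Dg$ set. By the usual coding of $\Dg$ sets, the union of all $\Dg$ sets that are $m$-small for some $m$ is $\Pg$. Let $H$ be its complement.

\begin{description}
\item[Case 1:] $H=\varnothing$. Then $\cN$ is partitioned into Borel sets $B_i$, $i\in\N$, where $B_i$ is $m(i)$-small. For $p\in B_i$, obtain $h'(p)$ from $h(p)$ by changing its first $m(i)$ terms to $0$. The map $h'$ takes countably many values on the intersection of $B_i$ with any $\E$-class. So it is thin.

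\item[Case 2:] $H\ne\varnothing$. Then $H$ is $\Sg$, and no non-empty $\Sg$ subset of $H$ is $m$-small for any $m$. The next three sections show that $\Ei\reb\E$.
\end{description}

\subsection{Case 2: splitting system}

We shall choose numbers $0=m_0<m_1<\cdots$. Let $\beta_n(p)$ be the restriction of $h(p)$ to the interval $[m_n,m_{n+1})$. The sets of our system consist of finite sequences of points, whose later terms serve as witnesses of $\E$-equivalence.

\begin{definition}
Suppose that $m_0,\dots,m_N$ have been chosen and $k\le N$. A sequence $w=\langle w_k,\dots,w_N\rangle$ of points of $H$ is a \emph{chain} if, whenever $k\le n<N$,
\[
w_n\E w_{n+1},\qquad
h(w_n)\rs{\ge m_{n+1}}=h(w_{n+1})\rs{\ge m_{n+1}},\qquad
\beta_n(w_n)\notin\Dg(w\rs{>n}).
\]
\end{definition}

Being a chain is a $\Sg$ property. If $\langle w_0,\dots,w_N\rangle$ is a chain then $\beta_n(w_0)=\beta_n(w_n)$ for all $n<N$. If $A$ is a $\Sg$ set of such chains, $w\in A$, and $n<N$, then
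\begin{equation}\label{unc}
\{\beta_n(w'_n):\ w'\in A,\ w'\rs{>n}=w\rs{>n}\}\quad\text{is uncountable},
\end{equation}
because this set is $\Sg(w\rs{>n})$ and has an element outside $\Dg(w\rs{>n})$.

Let $I_N$ be the set of binary $N\times N$ matrices, viewed as sequences $u=\langle u_0,\dots,u_{N-1}\rangle$ of rows. If $x$ is a larger matrix or a point of $\RN$, let $x[N]\in I_N$ be its initial $N\times N$ corner. For $u,v\in I_N$, let $\nu[u,v]$ be the least $n\le N$ with $u\rs{\ge n}=v\rs{\ge n}$. This is an ultrametric on $I_N$.

We use the basic property of the Gandy--Harrington forcing, that is, of the non-empty $\Sg$ subsets of $\cN^{k+1}$ ordered by inclusion. There are open dense subsets $\mathscr D^k_0\supseteq\mathscr D^k_1\supseteq\cdots$ of this forcing such that every decreasing sequence of conditions which meets all of them has non-empty intersection. We may assume that the members of $\mathscr D^k_N$ have diameter at most $2^{-N}$.

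A \emph{splitting system} consists of numbers $m_n$ and sets $A_u$, $u\in\bigcup_NI_N$, such that for all $N$ and all $u,v\in I_N$:

\begin{itemize}
\item[$1^\circ$] $A_u$ is a non-empty $\Sg$ set of chains $\langle w_0,\dots,w_N\rangle$;
\item[$2^\circ$] $A_u\rs{\ge\nu[u,v]}=A_v\rs{\ge\nu[u,v]}$;
\item[$3^\circ$] if $\nu[u,v]=n+1$, $w\in A_u$ and $w'\in A_v$, then $\beta_n(w_n)\ne\beta_n(w'_n)$;
\item[$4^\circ$] $A_u\rs{\le k}\in\mathscr D^k_N$ for all $k\le N$;
\item[$5^\circ$] if $N>0$ then $A_u\rs{\le N-1}\subseteq A_{u[N-1]}$.
\end{itemize}

\subsection{Case 2: from a splitting system to a reduction}

Let $x\in\RN$. By $4^\circ$ and $5^\circ$, for each $k$ the sets $A_{x[N]}\rs{\le k}$, $N\ge k$, have exactly one common point. This gives continuous maps $w_n:\RN\to\cN$ such that
\[
\langle w_0(x),\dots,w_N(x)\rangle\in A_{x[N]}\quad\text{for all }N.
\]
We claim that $w_0$ reduces $\Ei$ to $\E$.

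Suppose that $x\rs{\ge n}=y\rs{\ge n}$. By $2^\circ$, the sets $A_{x[N]}$ and $A_{y[N]}$ have the same projection to the $n$th coordinate for every $N\ge n$. The diameters of these projections tend to $0$, so $w_n(x)=w_n(y)$. The terms of a chain are $\E$-equivalent, and hence $w_0(x)\E w_0(y)$.

Suppose that $x\Ei y$ fails. Then $\nu[x[N],y[N]]\to\infty$. By $3^\circ$ we have $\beta_n(w_0(x))\ne\beta_n(w_0(y))$ for infinitely many $n$. Thus $h(w_0(x))$ and $h(w_0(y))$ are not $\Ei$-equivalent, and $w_0(x)\E w_0(y)$ fails.

\subsection{Case 2: how to build a splitting system}\label{build}

Call a family $(A_u)_{u\in I_N}$ \emph{coherent} if it satisfies $1^\circ$ and $2^\circ$.

\begin{lemma}\label{shrink}
Let $(A_v)_{v\in I_N}$ be coherent, let $u\in I_N$, and let $B\subseteq A_u$ be a non-empty $\Sg$ set. Then the sets
\[
A'_v=\{w\in A_v:\ w\rs{\ge\nu[u,v]}\in B\rs{\ge\nu[u,v]}\}
\]
form a coherent family, and $A'_u=B$.
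\end{lemma}

\begin{proof}
By $2^\circ$, $A'_v\rs{\ge n}=B\rs{\ge n}$ whenever $\nu[u,v]\le n\le N$. In particular $A'_v\ne\varnothing$ and $A'_u=B$. Let $n=\nu[v,v']$. If $\nu[u,v]$ and $\nu[u,v']$ are both at most $n$, then $A'_v\rs{\ge n}=B\rs{\ge n}=A'_{v'}\rs{\ge n}$. Otherwise $\nu[u,v]=\nu[u,v']>n$. Then $A'_v\rs{\ge n}$ and $A'_{v'}\rs{\ge n}$ are obtained by imposing the same condition on the equal sets $A_v\rs{\ge n}$ and $A_{v'}\rs{\ge n}$.
\end{proof}

\begin{lemma}\label{sep}
Every coherent family can be shrunk to a coherent family satisfying $3^\circ$ and $4^\circ$.
\end{lemma}

\begin{proof}
There are finitely many requirements and each survives further shrinking, so we treat them one at a time. For $4^\circ$, choose $B'\subseteq A_u\rs{\le k}$ in $\mathscr D^k_N$ and apply Lemma~\ref{shrink} to $\{w\in A_u:w\rs{\le k}\in B'\}$.

For $3^\circ$, let $\nu[u,v]=n+1$. By $2^\circ$ and \eqref{unc} there are $w\in A_u$ and $w'\in A_v$ with $w\rs{>n}=w'\rs{>n}$ and $\beta_n(w_n)\ne\beta_n(w'_n)$. Take a clopen set $O$ containing the first of these values but not the second. By Lemma~\ref{shrink}, shrink $A_u$ to the chains whose value lies in $O$. The new $A_v$ still contains $w'$. So a second application shrinks it to the chains whose value lies outside $O$.
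\end{proof}

\begin{lemma}\label{ext}
If $(A_u)_{u\in I_N}$ is coherent, then there are a number $m_{N+1}>m_N$ and a coherent family $(A_u)_{u\in I_{N+1}}$ satisfying $5^\circ$.
\end{lemma}

\begin{proof}
All the sets $A_u$ have the same projection to the last coordinate. It is a non-empty $\Sg$ subset of $H$, so it is not $m_N$-small. Hence it contains points $p\E q$ with $h(p)\rs{\ge m_N}\notin\Dg(q)$. Choose $m_{N+1}>m_N$ with $h(p)\rs{\ge m_{N+1}}=h(q)\rs{\ge m_{N+1}}$. Then $\beta_N(p)\notin\Dg(q)$, so $\langle p,q\rangle$ is a chain with indices $N,N+1$.

For $u\in I_N$ and $n\le N$, let $A^n_u$ be the set of all chains $\langle w_n,\dots,w_{N+1}\rangle$ such that $\langle w_n,\dots,w_N\rangle\in A_u\rs{\ge n}$. If $n>0$, every member of $A^n_u$ extends to a member of $A^{n-1}_u$. Indeed, \eqref{unc} offers uncountably many values of $\beta_{n-1}(w_{n-1})$, and only countably many of them are $\Dg(w_n,\dots,w_{N+1})$. It follows that $A^0_u\rs{\ge n}=A^n_u$. This set depends only on $A_u\rs{\ge n}$, and $\langle p,q\rangle\in A^N_u$. So the sets $A^0_u$ are non-empty and satisfy $2^\circ$.

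For $u\in I_{N+1}$ put $A_u=A^0_{u[N]}$. This family is coherent because $\nu[u[N],v[N]]\le\nu[u,v]$.
\end{proof}

Start with the set $H$ at level $0$, and apply Lemmas \ref{sep} and \ref{ext} alternately. The result is a splitting system.
\done{Theorems \ref{tech} and \ref{main}}

\subsection{Restricted products}\label{rp}

Call a Borel bijection of a Polish space \emph{nonsingular} if it and its inverse preserve meager sets. Such a map restricts to a homeomorphism of some dense $G_\delta$ set. Consequently a countable product of nonsingular maps is nonsingular.

\begin{definition}
A \emph{block} is a Polish space $X$ together with Borel maps $f,g:X\to\RN$, a countable group $V$ of nonsingular maps of $X$, and homeomorphisms $\tau_i$ of $X$, $i\in\N$. We define
\[
p\EX q\quad\text{iff}\quad f(p)\Ei f(q)\ \text{ and }\ g(p)\Et g(q),
\]
and require the following for all $p\in X$:
\begin{itemize}
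\item[(B1)] $f$ is thin with respect to $\EX$;
\item[(B2)] $vp\EX p$ and $f(vp)=f(p)$ for all $v\in V$;
\item[(B3)] $\tau_ip\EX p$ for all $i$, $\tau_ip\to p$ as $i\to\infty$, and $f(\tau_ip)\ne f(p)$ for infinitely many $i$.
\end{itemize}
The \emph{restricted product} of countably many blocks $X_n$ is the relation $\E$ on $\prod_nX_n$ such that $p\E q$ iff
\[
p_n\mathbin{\mathsf E_{X_n}}q_n\text{ for all }n,\quad\text{and}\quad
f_n(p_n)=f_n(q_n)\text{ for all but finitely many }n.
\]
\end{definition}

\begin{lemma}\label{inK}
Every restricted product of blocks belongs to $\cK$.
\end{lemma}

\begin{proof}
Put $f(p)=(f_n(p_n)(j))_{n,j}$ and $g(p)=(g_n(p_n)(j))_{n,j}$, with the pairs $\langle n,j\rangle$ enumerated by $\N$. Then $\langle f,g\rangle$ reduces $\E$ to $\Eit$. By (B1) the map $f$ is thin, since within an $\E$-class only finitely many of the values $f_n(p_n)$ change at a time. Lemma~\ref{thin} gives $\E\reb{\Td}\times{\Et}\reb\Td$.
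\end{proof}

\subsection{Restricted products: a reduction seen on one factor}\label{slice}

The first lemma is a standard category argument.

\begin{lemma}\label{local}
Let $V_n$ be a countable group of nonsingular maps of a Polish space $X_n$, for $n\in\N$. Let $z:\prod_nX_n\to\RN$ be a Borel map with $z(vp)\Ei z(p)$ for all $p$ and all $v\in\prod_nV_n$. Then inside any non-empty open set there is a non-empty open set $O$ such that, for some $k$,
\begin{itemize}
\item[\textup{(a)}] membership in $O$ depends only on the coordinates $n<k$;
\item[\textup{(b)}] for each $v\in\prod_{n\ge k}V_n$, we have $z(vp)\rs{\ge k}=z(p)\rs{\ge k}$ for generic $p\in O$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $G=\prod_nV_n$ the product of the discrete topologies, and let $G_k=\prod_{n\ge k}V_n$. The increasing Borel sets
\[
B_k=\{\langle u,p\rangle:\ z(up)\rs{\ge k}=z(p)\rs{\ge k}\}
\]
cover $G\times\prod_nX_n$. So for some $k$, the set $B_k$ is comeager in a set $u_0G_k\times O$, where $O$ is a non-empty open subset of the given open set and satisfies (a). For $v\in G_k$, the map $\langle u,p\rangle\mapsto\langle uv^{-1},vp\rangle$ is a nonsingular bijection of $u_0G_k\times O$. Hence a generic pair $\langle u,p\rangle$ in this set lies in $B_k$ together with its image. For such a pair, $z(p)\rs{\ge k}=z(up)\rs{\ge k}=z(vp)\rs{\ge k}$.
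\end{proof}

Let $\theta$ be a Borel map defined on a block. Say that $\theta$ is \emph{$V$-invariant} if, for generic $p$, $\theta(vp)=\theta(p)$ for all $v\in V$. Say that $\theta$ is \emph{flat} if, for generic $p$, $\theta(\tau_ip)=\theta(p)$ for all but finitely many $i$.

A \emph{slice} is a map $\iota:X_n\to\prod_jX_j$ obtained by fixing all the coordinates other than the $n$th. It is a homomorphism from $\mathsf E_{X_n}$ to the restricted product.

\begin{proposition}\label{key}
Let $(z_l)_{l\in\N}$ be a Borel reduction to $\Ein$ of the restricted product $\E$ of blocks $X_n$, $n\in\N$. Then there are $l,k,n$ and a slice $\iota:X_n\to\prod_jX_j$ such that the map $p\mapsto z_l(\iota p)\rs{\ge k}$ is $V_n$-invariant but not flat.
\end{proposition}

\begin{proof}
Suppose not. Write $\tau_{ni}$ for the map $\tau_i$ of the $n$th block, acting on the $n$th coordinate of the product. By (B2), Lemma~\ref{local} applies to each $z_l$. Fix a countable family $\mathscr O_l$ of pairs $\langle O,k\rangle$ satisfying (a) and (b) for $z_l$, such that the sets $O$ have dense union.

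Let $\langle O,k\rangle\in\mathscr O_l$ and $n\ge k$. By Kuratowski--Ulam, $z_l\rs{\ge k}$ is $V_n$-invariant along a generic slice $X_n\to O$. By our assumption it is flat along such a slice. By Kuratowski--Ulam again, generic $p\in O$ satisfies
\begin{equation}\label{flat}
\text{for each $n\ge k$,}\quad
z_l(\tau_{ni}p)\rs{\ge k}=z_l(p)\rs{\ge k}\ \text{ for all but finitely many }i.
\end{equation}
Choose a dense $G_\delta$ set $C$, invariant under all the maps $\tau_{ni}$, such that for every $l$:
\begin{itemize}
\item $z_l$ is continuous on $C$;
\item $C$ is covered by the sets $O$ occurring in $\mathscr O_l$;
\item \eqref{flat} holds for all $\langle O,k\rangle\in\mathscr O_l$ and $p\in C\cap O$.
\end{itemize}
Fix a complete compatible metric on $C$ and a point $p^0\in C$.

We define points $p^j\in C$ by induction. Given $p^j$, choose $\langle O_j,k_j\rangle\in\mathscr O_j$ with $p^j\in O_j$. Choose $n_j\ge k_j$ larger than all $n_l$, $l<j$. By (a), the point $p^j$ still lies in $O_l$ for every $l\le j$. So \eqref{flat} and (B3) provide $i$ such that the point $p^{j+1}=\tau_{n_ji}\,p^j$ is within $2^{-j}$ of $p^j$ and satisfies
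\[
z_l(p^{j+1})\rs{\ge k_l}=z_l(p^j)\rs{\ge k_l}\ \text{ for all }l\le j,
\qquad
f_{n_j}(p^{j+1}_{n_j})\ne f_{n_j}(p^j_{n_j}).
\]
Let $p\in C$ be the limit. By continuity $z_l(p)\rs{\ge k_l}=z_l(p^l)\rs{\ge k_l}$. As $p^l\E p^0$, we get $z_l(p)\Ei z_l(p^0)$ for all $l$, and therefore $p\E p^0$. However, $f_{n_j}(p_{n_j})\ne f_{n_j}(p^0_{n_j})$ for every $j$. This is a contradiction.
\end{proof}

\subsection{Cyclic blocks: continuum many degrees}\label{cyc}

Here we prove Theorem~\ref{many}. For a prime $\pi$, let $X_\pi=\R^{\Z_\pi}$, where $\Z_\pi=\Z/\pi\Z$, and put
\[
a\sim_\pi a'\quad\text{iff}\quad\exists\,d\in\Z_\pi\ \forall\,i\in\Z_\pi\ (a'_i\Eo a_{i+d}).
\]
This relation is induced by the locally finite group $\Fin\wr\Z_\pi$. By (F5) it has a Borel reduction $g_\pi$ to $\Eo$. Put
\[
f(a)=\langle a_0,0,0,\dots\rangle,\qquad g(a)=\langle g_\pi(a),0,0,\dots\rangle.
\]
Let $V$ be the group of translations which add finite sets to the coordinates $a_i$, $i\ne0$. Let $\tau_i$ change the $i$th digit of $a_0$. This makes $X_\pi$ a block whose relation is $\sim_\pi$. By (F4), every $V$-invariant Borel map on $X_\pi$ is generically a Borel function of $a_0$.

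Let $\mathsf E_S$ be the product of $\Et$ with the restricted product of the blocks $X_\pi$, $\pi\in S$. Explicitly, $\langle\xi,(a^\pi)_{\pi\in S}\rangle$ and $\langle\eta,(b^\pi)_{\pi\in S}\rangle$ are $\mathsf E_S$-equivalent iff
\[
\xi\Et\eta,\qquad a^\pi\sim_\pi b^\pi\text{ for all }\pi,\qquad
a^\pi_0=b^\pi_0\text{ for all but finitely many }\pi.
\]
The class $\cK$ contains $\Et$ and is closed under finite products, so $\mathsf E_S\in\cK$ by Lemma~\ref{inK}.

If $S\smallsetminus S'$ is finite then $\mathsf E_S\reb\mathsf E_{S\cap S'}\reb\mathsf E_{S'}$. For the first reduction, absorb the finitely many extra relations $\sim_\pi$ into the factor $\Et$. For the second, fill the missing coordinates with constants. The converse depends on the next lemma.

\begin{lemma}\label{primes}
Let $\pi\ne\kappa$ be primes, and let $\theta$ be a Borel homomorphism from $\sim_\pi$ to $\sim_\kappa$. If the map $a\mapsto\theta(a)_0$ is $V$-invariant, then it takes countably many values on a comeager set.
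\end{lemma}

\begin{proof}
There is a Borel map $r:\R\to\R$ with $\theta(a)_0=r(a_0)$ for generic $a$. Only countably many $\Eo$-classes have a non-meager preimage under $r$. Let $D$ be the complement of the union of these preimages. It suffices to show that $D$ is meager, so suppose that it is not.

Then the $\Eo$-saturation of $D$ is comeager. By Kuratowski--Ulam, the set
\[
M=\{\langle c,c'\rangle:\ c\in D,\ r(c)\Eo r(c')\}
\]
is meager. Hence there is a comeager $\sim_\pi$-invariant Borel set $C\subseteq X_\pi$ such that for all $a\in C$ we have $\theta(a)_0=r(a_0)$, the $\Eo$-class of each $a_i$ meets $D$, and $\langle a_i,a_{i'}\rangle\notin M$ for $i\ne i'$. For $a\in C$ and $i\in\Z_\pi$ put
\[
R_i(a)=\{j\in\Z_\kappa:\ \theta(a)_j\Eo r(c)\text{ for some }c\in D\text{ with }c\Eo a_i\}.
\]
These sets are pairwise disjoint, by the condition on $M$ and the invariance of $C$. They are also non-empty. Indeed, take $c\in D$ with $c\Eo a_i$, and $a'\sim_\pi a$ with $a'_0=c$. Then $r(c)=\theta(a')_0$ is $\Eo$-equivalent to some $\theta(a)_j$.

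Suppose that $a\in C$ and $a'_i\Eo a_{i+e}$ for all $i$. Since $\theta(a')\sim_\kappa\theta(a)$, there is $d\in\Z_\kappa$ with $R_i(a')=R_{i+e}(a)+d$ for all $i$. Taking $e=0$ and using (F4), we see that the tuple $(R_i(a))_i$ is generically constant up to a simultaneous translation. Taking $e=1$, we then find, for generic $a$, some $d\in\Z_\kappa$ such that
\[
R_{i+1}(a)=R_i(a)+d\quad\text{for all }i\in\Z_\pi.
\]
Iterating $\kappa$ times gives $R_{\kappa\bmod\pi}(a)=R_0(a)$. Since $\pi$ does not divide $\kappa$, this contradicts the fact that the sets are disjoint and non-empty.
\end{proof}

Suppose that $\mathsf E_S\reb\mathsf E_{S'}$ and $S\smallsetminus S'$ is infinite. Then the restricted product of the blocks $X_\pi$, $\pi\in S\smallsetminus S'$, is reducible to $\mathsf E_{S'}$. In turn, $\mathsf E_{S'}$ has an evident reduction to $\Ein$. One component of it lists the reals $a^\kappa_0$, $\kappa\in S'$, padded with zeros. The other components express the $\Eo$-conditions, and their values are sequences of two fixed reals.

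Apply Proposition~\ref{key} to the composite reduction. We get a prime $\pi\notin S'$ and a Borel homomorphism $z$ from $\sim_\pi$ to $\Ei$ which is $V$-invariant and not flat. Each coordinate of $z$ either takes at most two values or has the form $\theta(a)_0$, with $\theta$ as in Lemma~\ref{primes}. Thus each coordinate takes countably many values on a comeager set.

Write $z(a)=r(a_0)$ for generic $a$. Rotating $a$, we obtain $r(a_0)\Ei r(a_1)$ for generic $a$. By Kuratowski--Ulam, $z$ maps a comeager set into a single $\Ei$-class. Together with the previous paragraph, this shows that $z$ itself takes countably many values on a comeager set. Therefore the restriction of $z$ to some comeager set, invariant under all $\tau_i$, is locally constant. As $\tau_ia\to a$, the map $z$ is flat, a contradiction.
\done{Theorem~\ref{many}}

\subsection{Blocks over a Polishable group}\label{pol}

A subgroup $Z$ of a Polish group is \emph{Polishable} if it carries a Polish group topology for which the inclusion is continuous. We need the following theorem for the group $\R$.

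\begin{proposition}[Hjorth \cite{Hj}]\label{hj}
Every uncountable abelian Polish group has, for each $\alpha<\omega_1$, a Polishable subgroup which is not $\bS\alpha$.\qed
\end{proposition}

Let $Z$ be a Polishable subgroup of $\R$, and let $K$ be its closure in $\R$. From now on $Z$ carries its own Polish topology, with a fixed complete metric, while $K$ carries the topology of $\R$. Fix a countable dense subgroup $\Lambda$ of $Z$; it is dense in $K$ as well. Enumerate it as $(\lambda_i)_{i\in\N}$, with every element repeated infinitely often.

For $r\in Z$ let $t(r)=\{i_0<i_1<\cdots\}$, where $i_n$ is the least index above the earlier ones such that $\lambda_{i_n}$ is within $2^{-n}$ of $r$. Thus $t:Z\to\R$ is Borel, $t(r)$ is infinite, and
\begin{equation}\label{conv}
(\lambda_i)_{i\in t(r)}\ \text{ converges to $r$ in $Z$}.
\end{equation}

The space of our block is the abelian Polish group
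\[
X=Z\times\R\times(K\times Z)^\N,\qquad\text{with points }\ p=\langle r,b,(y_j,d_j)_{j\in\N}\rangle.
\]
Call $\langle y,d\rangle$ and $\langle y',d'\rangle$ in $K\times Z$ equivalent if
\[
\{y+\Lambda,\ y+d+\Lambda\}=\{y'+\Lambda,\ y'+d'+\Lambda\}.
\]
This relation is induced by the locally finite group $\Lambda\wr\Z_2$. By (F5) it has a Borel reduction $\gamma$ to $\Eo$. Put $s_j=r+y_0+\dots+y_{j-1}$, so that $s_0=r$, and
\[
f(p)=\langle b\cap t(r),s_0,s_1,s_2,\dots\rangle,\qquad
g(p)=\langle b,\gamma(y_0,d_0),\gamma(y_1,d_1),\dots\rangle.
\]
Let $\tau_i$ change the $i$th digit of $b$. Let $V$ be generated by the nonsingular involutions $\rho_i$, where $\rho_ip=\tau_ip$ if $i\notin t(r)$, and $\rho_ip=p$ otherwise.

Conditions (B2) and (B3) are immediate. For (B1), fix $p$ and let $p'\EX p$. There is $J$ such that $s'_j=s_j$ for all $j\ge J$. There are only countably many possibilities for $J$, $b'$ and $y'_0,\dots,y'_{J-1}$, and these determine $r'$ and $f(p')$. So $X$ is a block.

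For $w\in Z$, let $D_j(w)\in X$ have $d_j=w$, and let $Y_j(w)\in X$ have $r=y_j=w$. All their other coordinates are $0$.

\begin{lemma}\label{period}
Let $z$ be a Borel homomorphism from $\EX$ to $\Ei$. There is $j\ge1$ such that, for every $w\in Z$, we have $z(p+Y_j(w))\Ei z(p)$ for generic $p$.
\end{lemma}

\begin{proof}
Let $P$ be the set of all $a\in X$ such that $z(p+a)\Ei z(p)$ for generic $p$. It is a subgroup of $X$.

Adding any element of $\Lambda^\N$ to the sequence $(d_j)_j$ preserves the $\EX$-class. By Lemma~\ref{local} and (F4), there are a non-empty open set $O$ and numbers $k$ and $j\ge1$ such that $O$ does not depend on $d_j$, and $z\rs{\ge k}$ agrees generically on $O$ with a function not depending on $d_j$. So for each $w\in Z$ the Borel set
\[
G_w=\{p:\ z(p+D_j(w))\Ei z(p)\}
\]
is non-meager.

Consider the countable subgroup of $X$ generated by the finite changes of $b$ and by all $D_i(\lambda)$ and $Y_i(\lambda)$, for $i\in\N$ and $\lambda\in\Lambda$. Translations by its elements preserve every $\EX$-class, and hence they preserve $G_w$. This subgroup is dense in $X$, because $Y_i(\lambda)$ tends, as $i\to\infty$, to the point with $r=\lambda$ and all other coordinates $0$. By (F4), $G_w$ is comeager. Thus $D_j(w)\in P$.

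Let $\sigma$ be the map which adds $d_j$ to both $r$ and $y_j$. It is a continuous involutive automorphism of the group $X$. It fixes $b$ and all $s_i$ with $i>j$, and it interchanges $y_j$ and $y_j+d_j$. So $\sigma p\EX p$ for all $p$. If $a\in P$ then, for generic $p$,
\[
z(p+\sigma a)\ \Ei\ z(\sigma p+a)\ \Ei\ z(\sigma p)\ \Ei\ z(p),
\]
so that $\sigma a\in P$. Hence $Y_j(w)=D_j(w)+\sigma D_j(w)\in P$.
\end{proof}

\subsection{Blocks over a Polishable group: no optimal bound}\label{rank}

Here we prove Theorem~\ref{nobound}. Suppose that $\U\reb\Ein$ and $\Ei\nreb\U$. By Theorem~\ref{tech} there is a Borel reduction $h=(h_l)_{l\in\N}$ of $\U$ to $\Ein$ in which every $h_l$ is thin. Then the analytic set
\[
\{\langle\mathbf x,h_l(u)\rangle:\ l\in\N,\ \mathbf x\Ein h(u)\}
\]
has countable sections. By (F1) there are Borel maps $c_n:(\RN)^\N\to\RN$ such that
\begin{equation}\label{recover}
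\mathbf x\Ein h(u)\quad\Longrightarrow\quad\forall\,l\ \exists\,n\ \bigl(h_l(u)=c_n(\mathbf x)\bigr).
\end{equation}
Fix an infinite ordinal $\alpha<\omega_1$ such that all the maps $c_n$ are $\bS\alpha$-measurable. By Proposition~\ref{hj}, choose a Polishable subgroup $Z$ of $\R$ which is not $\bS{\alpha+3}$. Let $X$ be the block built from $Z$ in Section~\ref{pol}.

\begin{lemma}\label{low}
Let $\theta$ be a Borel homomorphism from $\EX$ to $\U$, and let $l,k\in\N$. If the map $z(p)=h_l(\theta(p))\rs{\ge k}$ is $V$-invariant, then it is flat.
\end{lemma}

\begin{proof}
Suppose that $z$ is $V$-invariant and not flat. We shall show that $Z$ is $\bS{\alpha+3}$.

\smallskip
\textbf{Step A: passing to the topology of $K$.}
For each $m$ let $z_m=h_m\circ\theta$, and let $j(m)\ge1$ be given by Lemma~\ref{period} for $z_m$. By the Baire property, each binary digit of $z_m$ agrees generically with the characteristic function of an open set. So $z_m$ agrees generically with a $\bS2$-measurable map $\tilde z_m:X\to\RN$.

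Identify $e\in\R$ with the point of $X$ having $b=e$ and all other coordinates $0$. For $w\in K$, let $W_m(w)\in X$ have $y_0=y_{j(m)}=w$ and all other coordinates $0$. The map $W_m$ is continuous on $K$, and
\[
W_m(w)=Y_0(w)+Y_{j(m)}(w)\quad\text{for }w\in Z.
\]
Given $p\in X$ with first coordinate $r$, and $\langle w,e\rangle\in Z\times\R$, put $q=p+Y_0(w)+e$. The first coordinate of $q$ is $r+w$. Consider the statements
\begin{itemize}
\item[(i)] $z_m(q)\Ei\tilde z_m(p+W_m(w)+e)$ for all $m$;
\item[(ii)] $z(\tau_iq)=z(q)$ for all $i\notin t(r+w)$;
\item[(iii)] $z(\tau_iq)\ne z(q)$ for infinitely many $i$.
\end{itemize}
Fix $\langle w,e\rangle$ for a moment. Then (i) holds for generic $p$ by the choice of $j(m)$, and (ii) holds for generic $p$ by $V$-invariance. Statement (iii) holds for a non-meager set of $p$, since $z$ is not flat. By Kuratowski--Ulam we can therefore fix $p$ so that (i) and (ii) hold for generic $\langle w,e\rangle\in Z\times\R$, while (iii) holds for a non-meager set of $\langle w,e\rangle$. Write $q=q(w,e)$, and note that $\tau_iq(w,e)=q(w,\tau_ie)$.

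The map
\[
\mathbf x(w,e)=\bigl(\tilde z_m(p+W_m(w)+e)\bigr)_{m\in\N}
\]
is $\bS2$-measurable on $K\times\R$. Statement (i) says that $\mathbf x(w,e)\Ein h(\theta(q(w,e)))$. By \eqref{recover}, there are a number $n$, a non-empty open set $O\subseteq Z$, and a basic clopen set $O'\subseteq\R$, such that generic $\langle w,e\rangle\in O\times O'$ satisfies (ii), (iii) and
\begin{equation}\label{psi}
z(q(w,e))=\psi(w,e),\qquad\text{where }\ \psi(w,e)=c_n(\mathbf x(w,e))\rs{\ge k}.
\end{equation}
The map $\psi$ is defined on all of $K\times\R$. It is $\bS\alpha$-measurable there, because $1+\alpha=\alpha$.

\smallskip
\textbf{Step B: recovering a part of $t$.}
Choose $N$ such that $\tau_iO'=O'$ for all $i\ge N$. For $w\in K$ put
\[
t'(w)=\{i\ge N:\ \psi(w,\tau_ie)\ne\psi(w,e)\text{ for a non-meager set of }e\in O'\}.
\]
By (F3), each set $\{w\in K:i\in t'(w)\}$ is $\bS\alpha$.

For generic $w\in O$ the following holds: generic $e\in O'$ satisfies (ii) and (iii), and \eqref{psi} is true at $e$ and at all $\tau_ie$, $i\ge N$. For such $w$, (ii) gives $t'(w)\subseteq t(r+w)$. Moreover, for generic $e\in O'$, every $i\ge N$ with $\psi(w,\tau_ie)\ne\psi(w,e)$ belongs to $t'(w)$. So $t'(w)$ is infinite by (iii).

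\smallskip
\textbf{Step C: a definition of $Z$.}
Let $A$ be the set of all $w\in K$ such that $t'(w)$ is infinite and the sequence $(\lambda_i)_{i\in t'(w)}$ is Cauchy in $Z$ and converges to $r+w$ in $K$. Counting quantifiers shows that $A$ is $\mathbf\Pi^0_{\alpha+2}$ in $K$. Since $Z$ is complete and $r\in Z$, we have $A\subseteq Z$. By Step~B and \eqref{conv}, $A$ is non-meager in $Z$. Hence, for $a\in K$,
\[
a\in Z\quad\text{iff}\quad\{w\in Z:\ a+w\in A\}\text{ is non-meager in }Z.
\]
Addition is a continuous map $K\times Z\to K$. By (F3), $Z$ is $\bS{\alpha+3}$ in $K$, and hence in $\R$. This contradicts the choice of $Z$.
\end{proof}

Let $\E$ be the restricted product of infinitely many copies of $X$. Then $\E\in\cK$ by Lemma~\ref{inK}. Suppose that $\vartheta$ is a Borel reduction of $\E$ to $\U$. Then $(h_l\circ\vartheta)_l$ reduces $\E$ to $\Ein$. Proposition~\ref{key} gives $l$, $k$ and a slice $\iota$ such that $p\mapsto h_l(\vartheta(\iota p))\rs{\ge k}$ is $V$-invariant but not flat. This contradicts Lemma~\ref{low} for $\theta=\vartheta\circ\iota$. Therefore $\E\nreb\U$.
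\done{Theorem~\ref{nobound}}

\end{document}
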